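\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The squeezing limit and multipartite entanglement of even harmonics in high harmonic generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum state of the harmonics emitted by strongly driven two-level atoms, with all harmonic modes coupled to the atoms at once. The drive amplitude is arbitrary. The weak coupling to the modes is treated to all orders in the product of coupling and time, with an error bound. We show that when the hyper-Raman doublets merge into even harmonics, every even harmonic couples to the atom through the same Bogoliubov transformation, which is fixed exactly by the static dipole $\mu$ of the classically driven atom. For any number of atoms starting in the lower Floquet state, the even harmonics are then squeezed and genuinely multipartite entangled whenever they contain light. Their quadrature variance never falls below $1-\mu^2$ times the vacuum value. This limit is sharp: a single atom in any initial state can approach it, leaving the even harmonics in a pure state without postselection. For a drive of frequency $\omega$ and large amplitude $A$, and a transition frequency $\omega_0$, we find $1-\mu^2\simeq\pi\omega_0^2/(2A\omega)$, so the squeezing available from one atom grows without bound with the drive.
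\end{abstract}

\maketitle

\section{Introduction}

High-order harmonic generation (HHG) turns an intense laser field into a broad comb of frequencies \cite{Ferray}. Its spectrum is well described by theories in which the light is classical \cite{Lewenstein}. Quantized theories predict, in addition, squeezing and entanglement of the field modes \cite{Gorlach,Pizzi,Lange,Stammer24} and photon antibunching \cite{Stammer26}. Nonclassical correlations have also been reported in experiments \cite{Theidel}.

The simplest emitter is a two-level atom, which radiates odd harmonics and hyper-Raman doublets at $2k\omega\pm\delta\omega$. Gombk\"ot\H{o}, F\"oldi and Varr\'o \cite{GFV} studied this model numerically and in fourth-order perturbation theory, taking one or two modes at a time. They found squeezed and correlated even harmonics at $\delta\omega=0$, and one-photon states with signs of pairwise entanglement at large $\delta\omega$. A sequel on the degenerate case \cite{G23} observed that all even lines evolve alike, and regarded the squeezing from a single atom as negligible.

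More recent work obtains entanglement between harmonics from resonances between dressed states, by perturbation theory in the feedback of the light on the medium \cite{Yi}, or from depletion of the pump, again perturbatively \cite{G26}. A two-level atom coupled to two odd harmonics has been solved numerically \cite{Suman}. To our knowledge, these works do not determine how much squeezing an emitter can produce, nor do they certify genuine entanglement of arbitrarily many harmonics once the emitter is traced out.

In this paper we settle both questions for the degenerate even harmonics of the model of Ref.~\cite{GFV}, in the weak-coupling limit. The new ingredient is an exact property of the driven atom: at $\delta\omega=0$ its Bloch equations have a complex solution without negative frequencies. This leads to a conservation law for the quantized field, from which the squeezing, its limit and the entanglement follow. The other tools are known, and are credited where they are used.

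Section~\ref{sec:corr} defines the quantities of interest, and Sec.~\ref{sec:model} introduces and reduces the model. The main result, the squeezing limit, is in Sec.~\ref{sec:one}. Intermodal correlations are the subject of Sec.~\ref{sec:inter}, while Sec.~\ref{sec:many} treats ensembles and losses. We conclude in Sec.~\ref{sec:concl}. The longer proofs are in the Appendices.

\section{Correlation functions}\label{sec:corr}

\textbf{Photon correlations and Mandel parameter.} With $N_n=a_n^\dagger a_n$, we use
\begin{equation}
g^{(2)}_{nm}=\frac{\langle a_n^\dagger a_m^\dagger a_m a_n\rangle}{\langle N_n\rangle\langle N_m\rangle},
\qquad Q_n=\langle N_n\rangle\big(g^{(2)}_{nn}-1\big).
\end{equation}
A mode is sub-Poissonian if $Q_n<0$.

\textbf{Squeezing.} Write a mode operator as $a=X+iY$, and let $\lambda_-\le\lambda_+$ be the eigenvalues of the covariance matrix of $X$ and $Y$. The mode is squeezed if $\lambda_-<1/4$. Put $\Delta a=a-\langle a\rangle$. Since $\lambda_++\lambda_-=\langle\Delta a^\dagger\Delta a\rangle+1/2$ and $\lambda_+\lambda_-\ge1/16$,
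\begin{equation}\label{energy}
\langle\Delta a^\dagger\Delta a\rangle\le\bar n
\quad\Longrightarrow\quad
4\lambda_-\ge\big(\sqrt{\bar n+1}-\sqrt{\bar n}\big)^2 .
\end{equation}
The right-hand side is at least $1/(4\bar n+2)$, and also at least $1-2\sqrt{\bar n}$.

\textbf{Multipartite entanglement.} A state of several modes is biseparable if it is a mixture of pure states, each of which factorizes across some division of the modes into two groups. The division may differ from term to term. Otherwise the state is genuinely multipartite entangled.

\section{Model}\label{sec:model}

We set $\hbar=1$ and consider $M$ identical atoms coupled to a finite set of modes:
\begin{equation}\label{H}
H(t)=\sum_{j=1}^M\Big[\frac{\omega_0+\varepsilon}{2}\sigma_z^{(j)}+\frac A2\cos(\omega t)\,\sigma_x^{(j)}\Big]
+\sum_n\omega_na_n^\dagger a_n+\sum_{j,n}\frac{\Omega_n}{2}\sigma_x^{(j)}(a_n+a_n^\dagger).
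\end{equation}
Here $A,\omega,\omega_0,\Omega_n>0$, and $\varepsilon$ is a small adjustment of the transition frequency. All modes start in the vacuum. For $M=1$ this is the model of Ref.~\cite{GFV}, but we do not assume that the modes evolve independently.

Let $u(t)$ be the propagator of one atom for $\varepsilon=\Omega_n=0$, and let $T=2\pi/\omega$. In terms of Pauli matrices $\tau_z,\tau_\pm$ acting on the Floquet states $|\pm\rangle$ \cite{Shirley}, the dipole is
\begin{equation}\label{dipole}
u^\dagger\sigma_xu=\tau_z\sum_{n\ \rm odd}o_ne^{in\omega t}+\xi(t)\tau_++\xi^*(t)\tau_-,
\qquad
\xi(t)=\sum_{k\in\mathbb Z}\xi_ke^{i(2k\omega+\delta\omega)t},
\end{equation}
with $0\le\delta\omega\le\omega$. We call a parameter point with $\delta\omega=0$ a \emph{crossing}, because the two quasienergies coincide there. These are the points of coherent destruction of tunneling \cite{Grossmann,Creffield}.

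\medskip
\textbf{Result 1 (the dipole at a crossing).} \emph{At every crossing the Floquet states can be labeled and phased so that}
\begin{equation}\label{xi}
\xi(t)=\mu+e^{r}\sum_{n=2,4,\dots}\big(c_ne^{in\omega t}\cosh r-c_n^*e^{-in\omega t}\sinh r\big),
\qquad e^{-4r}=1-\mu^2,
\end{equation}
\emph{with $0<\mu<1$. The time average of $u^\dagger\sigma_zu$ is then $\bar z\tau_z$ with $\bar z>0$. For fixed $\omega_0$ and $\omega$ there are crossings at arbitrarily large $A$, and along them}
\begin{equation}\label{asym}
1-\mu^2=\frac{\pi\omega_0^2}{2A\omega}\,[1+o(1)].
\end{equation}

The proof is in Appendix~\ref{app:atom}. Equation~(\ref{xi}) involves no approximation. It says that the negative- and positive-frequency amplitudes have the same ratio of moduli, $\tanh r$, at every even order. The time average of the dipole is $\mu(\tau_++\tau_-)$, so $\mu$ is the largest static dipole that the driven atom can sustain. We call $|-\rangle$, whose mean inversion is negative, the lower Floquet state.

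We place the modes on the emission lines. At a crossing, this means that each $\omega_n=n\omega$. Let $\Psi(t)$ be the exact state in the interaction picture defined by $u(t)$ and the free fields. Let $\Psi_{\rm eff}(t)$ evolve from the same initial state under $H_{\rm eff}$, the time average of the interaction-picture Hamiltonian. Define
\[
\Gamma=M\Big(|\varepsilon|+\sum_n\Omega_n\Big),\qquad
\nu=\begin{cases}\omega,&\delta\omega=0,\\ \min(2\delta\omega,\ \omega-\delta\omega),&0<\delta\omega<\omega.\end{cases}
\]

\medskip
\textbf{Result 2 (weak-coupling limit).} \emph{There is a numerical constant $C$ such that}
\begin{equation}\label{error}
\|\Psi(t)-\Psi_{\rm eff}(t)\|\le C\,\frac{\Gamma}{\nu}\,(1+\Gamma t)^3 .
\end{equation}
\emph{For bounded $\Gamma t$, the two states give the same expectation value, up to $O(\Gamma/\nu)$, to any fixed polynomial in the atomic and field operators.}

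The proof, in Appendix~\ref{app:avg}, adapts the method of Ref.~\cite{Burgarth}. Expansions of a quantized coupling in Floquet states have been used in Refs.~\cite{Yi,Twyeffort}. From here on, statements refer to the dynamics generated by $H_{\rm eff}$. They carry over to Eq.~(\ref{H}) with the errors of Result~2.

At a crossing, Eq.~(\ref{xi}) shows that the atoms see only one combination of the even modes,
\begin{equation}
B=\sum_{n\ \rm even}\beta_na_n,\qquad \kappa\beta_n=\tfrac12e^r\Omega_nc_n,\qquad \sum_{n\ \rm even}|\beta_n|^2=1,\qquad\kappa>0.
\end{equation}
We call $B$ the bright mode and write $f_n=|\beta_n|^2$. Modes with $c_n=0$ decouple and are omitted. The combinations orthogonal to $B$, the dark modes, stay in the vacuum. The averaged Hamiltonian is
\begin{equation}\label{Heff}
H_{\rm eff}=(\delta+2F)\Big(P-\frac M2\Big)+\kappa\,(J_+b+J_-b^\dagger),
\qquad b=B\cosh r-B^\dagger\sinh r .
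\end{equation}
Here $J_\pm=\sum_j\tau_\pm^{(j)}$, the operator $P$ counts the atoms in $|+\rangle$, and $\delta=\varepsilon\bar z$. The odd harmonics enter only through
\[
F=\sum_{n\ \rm odd}\frac{\Omega_n}{2}(o_na_n+o_n^*a_n^\dagger).
\]
This operator is conserved, and has a centered Gaussian distribution whose variance we denote by $\chi^2$. There is a second conserved quantity,
\begin{equation}\label{L}
L=b^\dagger b+P .
\end{equation}

Couplings of a spin to a Bogoliubov mode are familiar from schemes that engineer them with two driving fields \cite{Cirac,Wang}. Here one monochromatic drive produces such a coupling, with the same $r$, at all even harmonics.

\section{One-mode properties}\label{sec:one}

In this section we work at a crossing. Symbols without a mode index, such as $N$, $X$, $Y$ and $\lambda_-$, refer to $B$. Each even $a_n$ equals $\beta_n^*B$ plus dark-mode operators, which do not contribute to normally ordered moments. Therefore
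\begin{equation}\label{share}
\langle N_n\rangle=f_n\langle N\rangle,\qquad Q_n=f_nQ,\qquad
\lambda_-^{(n)}-\tfrac14=f_n\big(\lambda_--\tfrac14\big).
\end{equation}
All even lines thus follow one time dependence, in agreement with the numerical observation of Ref.~\cite{G23}.

\subsection{Mandel parameter}

Take one atom whose initial population of $|+\rangle$ is $p$. The coefficient of $B^\dagger$ in $H_{\rm eff}$ is $\kappa E$, where $E=\tau_-\cosh r-\tau_+\sinh r$. To leading order in $t$,
\[
\langle N\rangle=\kappa^2t^2\langle E^\dagger E\rangle,\qquad
\langle B^{\dagger2}B^2\rangle=\kappa^4t^4\langle E^{\dagger2}E^2\rangle .
\]
Since $\langle E^\dagger E\rangle=\sinh^2r+p$ and $E^2=-\sinh r\cosh r$, we obtain
\begin{equation}
\lim_{t\to0}g^{(2)}_{nn}=\Big(\frac{\sinh r\cosh r}{\sinh^2r+p}\Big)^2 .
\end{equation}
This limit is below one exactly when $p>\frac12\big(1-\sqrt{1-\mu^2}\big)$. The same threshold separates initially sub-Poissonian from initially super-Poissonian emission at every even order.

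\subsection{Quadrature variance}

\textbf{Result 3 (sharp squeezing limit).} \emph{Let all atoms start in the lower Floquet state.}

\emph{(a) For any $M$, any set of odd and even modes, any $\delta$ and any time,}
\begin{equation}\label{sumrule}
\langle Y^2\rangle=\frac14-\frac{(1-\mu^2)\langle N\rangle+\sqrt{1-\mu^2}\,\langle P\rangle}{\mu^2},
\end{equation}
\emph{and}
\begin{equation}\label{main}
\frac{1-\mu^2}{4}\ \le\ \lambda_-\ \le\ \frac14-\frac{1-\mu^2}{\mu^2}\langle N\rangle .
\end{equation}
\emph{In particular, every even harmonic is squeezed whenever $\langle N\rangle>0$, and $\langle N\rangle\le\mu^4/[4(1-\mu^2)]$.}

\emph{(b) Let $\delta/\kappa\to\infty$ with $M$ and $\chi/\kappa$ fixed. At the time $t_*=\pi\delta/(2M\kappa^2)$, the state of $B$ converges, with all its moments, to the pure squeezed vacuum with $\langle Y^2\rangle=(1-\mu^2)/4$. This state saturates both sides of Eq.~(\ref{main}). For $M=1$ the same limit is reached from every initial state of the atom.}

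\medskip
\emph{Proof of (a).} From $b=e^{-r}X+ie^rY$, $N=X^2+Y^2-1/2$ and $e^{-4r}=1-\mu^2$, we get the operator identity
\begin{equation}\label{Z}
Z\equiv(1-\mu^2)N+\mu^2\big(Y^2-\tfrac14\big)=\sqrt{1-\mu^2}\,\big(b^\dagger b-\sinh^2r\big).
\end{equation}
Initially $\langle b^\dagger b\rangle=\sinh^2r$ and $P=0$. Conservation of $L$ gives $\langle b^\dagger b\rangle=\sinh^2r-\langle P\rangle$ at all times, which is Eq.~(\ref{sumrule}). The upper bound follows from $\lambda_-\le\langle Y^2\rangle$ and $P\ge0$.

For the lower bound, apply Eq.~(\ref{energy}) to $b$ with $\bar n=\sinh^2r$. Every quadrature of $b$ then has variance at least $e^{-2r}/4$. A quadrature $X\cos\theta+Y\sin\theta$ of $B$ is a quadrature of $b$ multiplied by $(e^{2r}\cos^2\theta+e^{-2r}\sin^2\theta)^{1/2}\ge e^{-r}$. Hence $\lambda_-\ge e^{-4r}/4$. Comparing the two sides of Eq.~(\ref{main}) gives the bound on $\langle N\rangle$. \hfill$\square$

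\medskip
Part (b) is proved in Appendix~\ref{app:opt}. Its mechanism is a quarter turn in the phase space of $b$, which doubles the squeezing parameter from $r$ to $2r$. The same mechanism underlies squeezing by a frequency jump \cite{Janszky} and its dispersive realization with a qubit \cite{Joshi}. Part (a) shows that no other time, detuning $\delta$ or number of atoms does better. Since the dark modes are in the vacuum, no other combination of the even modes does better either.

For one atom in an arbitrary state, such as the bare ground state used in Ref.~\cite{GFV}, conservation of $L$ gives $\langle b^\dagger b\rangle\le\sinh^2r+1$. The same argument, with the estimate $1/(4\bar n+2)$, then yields
\[
4\lambda_-\ge\frac{1-\mu^2}{\big(1+2\sqrt{1-\mu^2}\big)^2}.
\]
Together with part (b) and Eq.~(\ref{asym}), this determines the strong-field optimum for every initial state of the atom:
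\begin{equation}\label{optimum}
\inf_{\delta,\,t}\,4\lambda_-=\frac{\pi\omega_0^2}{2A\omega}\,[1+o(1)].
\end{equation}
For $\omega_0=\omega$ and $A\approx21.2\,\omega$, the amplitude used in Ref.~\cite{GFV}, the leading term is $0.074$, or about $11$~dB below the vacuum level.

The full Hamiltonian (\ref{H}) also approaches the state of part (b). One first fixes a large ratio $\delta/\kappa$, and then scales $\varepsilon$ and all $\Omega_n$ down together. This leaves $\Gamma t_*$ unchanged and sends the errors of Result~2 to zero. The weakness of single-atom squeezing in earlier calculations is therefore not a limitation of the emitter.

\section{Intermode correlation between harmonics}\label{sec:inter}

\subsection{Cross-correlations and entanglement}

At a crossing, the argument leading to Eq.~(\ref{share}) gives
\begin{equation}
g^{(2)}_{nm}=\frac{\langle B^{\dagger2}B^2\rangle}{\langle N\rangle^2}\qquad\text{for all even }n,m .
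\end{equation}
The Cauchy--Schwarz inequality $(g^{(2)}_{nm})^2\le g^{(2)}_{nn}g^{(2)}_{mm}$, a common test of nonclassicality in HHG \cite{Theidel,Suman}, thus holds with equality and detects nothing. The modes are nevertheless entangled.

Suppose there are at least two even modes. Let $f_{\min}=\min_nf_n$, and let $N_d=\sum_{n\ \rm even}N_n-N$ count the photons in the dark modes.

\medskip
\textbf{Result 4 (genuine multipartite entanglement).} \emph{Every biseparable state of the even modes satisfies}
\begin{equation}\label{witness}
\langle Y^2\rangle\ge\frac14-\frac12\sqrt{\frac{\langle N_d\rangle}{f_{\min}}}.
\end{equation}
\emph{Under the assumptions of Result 3(a), the even harmonics are therefore genuinely multipartite entangled whenever $\langle N\rangle>0$, with the atoms and the odd modes traced out.}

\medskip
\emph{Proof.} Take a pure state that factorizes between two groups of modes, with total weights $f$ and $1-f$. Both weights are at least $f_{\min}$. Write $B=\sqrt f\,B_1+\sqrt{1-f}\,B_2$, where $B_i$ is a normalized mode of group $i$. The mode $D=\sqrt{1-f}\,B_1-\sqrt f\,B_2$ is dark, so $D^\dagger D\le N_d$. Put $n_i=\langle\Delta B_i^\dagger\Delta B_i\rangle$. Cross terms vanish in a product state, and hence
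\begin{equation}\label{fluct}
\langle\Delta B^\dagger\Delta B\rangle=fn_1+(1-f)n_2\le\frac{(1-f)n_1+fn_2}{f_{\min}}
=\frac{\langle\Delta D^\dagger\Delta D\rangle}{f_{\min}}\le\frac{\langle N_d\rangle}{f_{\min}}.
\end{equation}
Equation~(\ref{energy}), with the estimate $1-2\sqrt{\bar n}$, now gives Eq.~(\ref{witness}) for this state. Concavity of the square root extends it to mixtures. In our case $\langle N_d\rangle=0$, while $\langle Y^2\rangle<1/4$ by Eq.~(\ref{sumrule}). \hfill$\square$

\medskip
It is known that splitting one nonclassical mode into many creates multipartite entanglement \cite{vanLoock,Vogel}. Result~1 shows that HHG performs this splitting in frequency. Because Eq.~(\ref{witness}) involves only second moments, Result~2 ensures that its violation persists for the full Hamiltonian at sufficiently weak coupling.

\subsection{Quantum state of the scattered field}

\textbf{Degenerate lines.} In the number states $|l\rangle$ of $b$, the vacuum of $B$ is $\sum_{l\ \rm even}\psi_l|l\rangle$, with
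\begin{equation}\label{psi}
\psi_{2k}=\frac{(-\tanh r)^k}{\sqrt{\cosh r}}\,\frac{\sqrt{(2k)!}}{2^kk!}.
\end{equation}
For one atom, $H_{\rm eff}$ couples $|-\rangle|l\rangle$ only to $|+\rangle|l-1\rangle$. Put $\eta=\delta/2+F$ and $\Lambda_l=(\eta^2+\kappa^2l)^{1/2}$. Starting from $|-\rangle$, the joint state of the atom and all harmonics is
\begin{equation}
\Psi_{\rm eff}(t)=\sum_{l\ \rm even}\psi_l\Big[\Big(\cos\Lambda_lt+i\eta\frac{\sin\Lambda_lt}{\Lambda_l}\Big)|-\rangle|l\rangle
-i\kappa\sqrt l\,\frac{\sin\Lambda_lt}{\Lambda_l}|+\rangle|l-1\rangle\Big]|0\rangle_{\rm odd,\,dark}.
\end{equation}

In the limit of Result~3(b), the even modes are in a pure Gaussian state. The mode $B_1$ of a group of weight $f$ has variances $(1-f+fe^{\pm4r})/4$, so the purity of that group is
\begin{equation}
\operatorname{Tr}\rho_f^2=\Big[1+f(1-f)\frac{\mu^4}{1-\mu^2}\Big]^{-1/2}.
\end{equation}
At fixed weights this tends to zero as $A\to\infty$. The entanglement across every division is then unbounded.

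\textbf{Split lines.} Let $0<\delta\omega<\omega$, $\varepsilon=0$ and $M=1$, with the atom in $|-\rangle$. Suppose that the modes lie on odd harmonics and on the lines $2k\omega-\delta\omega$. By Eq.~(\ref{dipole}), $H_{\rm eff}=F\tau_z+\kappa(\tau_+B^\dagger+\tau_-B)$, where now $\kappa B^\dagger=\sum_k\Omega_k\xi_{-k}a_k^\dagger/2$ runs over the hyper-Raman modes. Only $|-\rangle|0\rangle$ and $|+\rangle B^\dagger|0\rangle$ are coupled. The reduced state of these modes is thus
\begin{equation}
(1-p_1)|0\rangle\langle0|+p_1B^\dagger|0\rangle\langle0|B,\qquad
p_1=\Big\langle\frac{\kappa^2\sin^2\big(t\sqrt{\kappa^2+F^2}\big)}{\kappa^2+F^2}\Big\rangle .
\end{equation}
The relations $Q_n=-\langle N_n\rangle$ and $g^{(2)}_{nm}=0$, obtained perturbatively for extremal $\delta\omega$ in Ref.~\cite{GFV}, hold here at all times and for every such $\delta\omega$.

For $p_1>0$, this state of the coupled modes is also genuinely multipartite entangled. Otherwise Eq.~(\ref{fluct}), with $N_d=0$, would make it a mixture of coherent states, for which $g^{(2)}_{nn}\ge1$. Without odd modes, $p_1=1$ at $t=\pi/(2\kappa)$, and the lines share exactly one photon.

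\section{On ensembles and lossy modes}\label{sec:many}

\subsection{Reaching the limit with many atoms}

We return to a crossing. Additional atoms cannot lower the limit in Eq.~(\ref{main}), but they allow it to be approached without the long wait of Result~3(b).

\medskip
\textbf{Result 5.} \emph{Let all atoms start in $|-\rangle$, and put $G=\kappa\sqrt M$. For $\delta=2G/\sqrt3$ and $t=\sqrt3\pi/(2G)$,}
\begin{equation}\label{fast}
\sqrt{1-\mu^2}\ \le\ 2\sqrt{\lambda_-}\ \le\ \sqrt{1-\mu^2}+\frac{6\chi}{\kappa\sqrt M}+\frac{9}{M\sqrt{1-\mu^2}} .
\end{equation}

The proof is in Appendix~\ref{app:opt}. For large $M$ the optimum is thus approached in a time proportional to $M^{-1/2}$.

\subsection{Stationary state of damped modes}

To include losses phenomenologically, we add zero-temperature Lindblad damping of the modes to Eq.~(\ref{Heff}), with a common energy decay rate $\gamma$ for the even modes. The operator $Z$ of Eq.~(\ref{Z}) is a normally ordered quadratic form in $B$, so damping makes it decay at the rate $\gamma$. The Hamiltonian conserves $Z+\sqrt{1-\mu^2}\,P$. Hence
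\begin{equation}
\frac{d}{dt}\big\langle Z+\sqrt{1-\mu^2}\,P\big\rangle=-\gamma\langle Z\rangle .
\end{equation}
Any stationary state with finite photon number therefore has $\langle Z\rangle=0$, that is,
\begin{equation}
\langle Y^2\rangle=\frac14-\frac{1-\mu^2}{\mu^2}\langle N\rangle,\qquad \langle b^\dagger b\rangle=\sinh^2r .
\end{equation}
Its dark modes are empty. Both bounds of Eq.~(\ref{main}) and the conclusion of Result~4 follow as before, for every $\gamma>0$ and with no assumption on the initial state.

For one atom, moreover, $\langle N\rangle>0$. Indeed, for a state $\rho'\otimes|0\rangle\langle0|_B$, the element $\langle1|\dot\rho|0\rangle$ equals $-i\kappa E\rho'$, which is nonzero because $E$ is invertible. The stationary even harmonics of a single atom are thus always squeezed and, if there are several, genuinely multipartite entangled.

\section{Conclusions}\label{sec:concl}

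We have determined how strongly the degenerate even harmonics of driven two-level atoms can be squeezed. For atoms starting in the lower Floquet state, the infimum of the variance, relative to the vacuum, is $1-\mu^2$. It is set by the static dipole of the classically driven atom and does not depend on the harmonic order or the number of atoms. It decreases as $1/A$ in strong fields. The same conservation law shows that the even harmonics are squeezed and genuinely multipartite entangled whenever they are populated, although their intensity correlations satisfy the Cauchy--Schwarz inequality.

These results assume a monochromatic drive, discrete modes tuned to the lines, no separate atomic decoherence, and weak coupling at fixed $\Gamma t$. We do not claim the limit for detuned modes, or for times of order $\omega/\Gamma^2$, where terms neglected in $H_{\rm eff}$ can matter. Attainment of the optimum was proved for lossless modes. The natural setting is therefore a high-quality cavity or a superconducting circuit, and not a short pulse in a free gas.

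\appendix

\section{Exact results for the classically driven atom}\label{app:atom}

\subsection{Floquet form of the dipole}

The Bloch vector $\mathbf v=(x,y,z)$ obeys
\begin{equation}\label{bloch}
\dot x=-\omega_0y,\qquad \dot y=\omega_0x-A\cos(\omega t)\,z,\qquad \dot z=A\cos(\omega t)\,y .
\end{equation}
The propagator $R(t)$ is a rotation. It conserves the bilinear product $\mathbf v\cdot\mathbf v'$ of any two real or complex solutions. For a right-handed orthonormal triple of solutions $\mathbf v_j$, put $\tau_j=\mathbf v_j(0)\cdot\boldsymbol\sigma$, $\tau_z=\tau_3$ and $\tau_\pm=(\tau_1\pm i\tau_2)/2$. Then
\begin{equation}
u^\dagger\sigma_xu=\sum_jx_j\tau_j,\qquad u^\dagger\sigma_zu=\sum_jz_j\tau_j,\qquad \xi=x_1-ix_2 .
\end{equation}

Let $\Pi={\rm diag}(-1,-1,1)$. If $\mathbf v(t)$ is a solution, so is $\Pi\mathbf v(t+T/2)$. Thus $R(t+T/2)=\Pi R(t)K$, where $K=\Pi R(T/2)$ is a rotation. Choose $\mathbf v_3(0)$ along its axis. Then $x_3(t+T/2)=-x_3(t)$, so $x_3$ contains only odd harmonics. The vector $\mathbf v_1(0)-i\mathbf v_2(0)$ is an eigenvector of $K$. With a suitable orientation of the axis, its eigenvalue is $-e^{i\delta\omega T/2}$ with $0\le\delta\omega\le\omega$. This gives $\xi(t+T/2)=e^{i\delta\omega T/2}\xi(t)$, and hence Eq.~(\ref{dipole}).

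\subsection{A solution without negative frequencies}

At a crossing, $K$ is a rotation by $\pi$. The solutions orthogonal to $\mathbf v_3$ are then exactly those with $\mathbf v(t+T/2)=-\Pi\mathbf v(t)$. For them, $x$ and $y$ contain only even harmonics, and $z$ only odd ones. Take a nonzero real solution of this kind, $\mathbf v=\sum_k\hat{\mathbf v}_ke^{ik\omega t}$. It is smooth, so its coefficients decay rapidly, and Eq.~(\ref{bloch}) is equivalent to
\begin{align}
ik\omega\,\hat x_k&=-\omega_0\hat y_k,\label{f1}\\
ik\omega\,\hat y_k&=\omega_0\hat x_k-\tfrac A2(\hat z_{k-1}+\hat z_{k+1}),\label{f2}\\
ik\omega\,\hat z_k&=\tfrac A2(\hat y_{k-1}+\hat y_{k+1}),\label{f3}
\end{align}
with $k$ even in the first two lines and odd in the third.

Equation~(\ref{f1}) at $k=0$ gives $\hat y_0=0$. Consequently the equations with $k>0$ involve only coefficients with positive index, and those with $k<0$ only coefficients with negative index. The only link between the two sets is Eq.~(\ref{f2}) at $k=0$, which merely determines $\hat x_0$. It follows that
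\begin{equation}
\mathbf w(t)=\frac{A\hat z_1}{2\omega_0}\,\mathbf e_x+\sum_{k\ge1}\hat{\mathbf v}_ke^{ik\omega t}
\end{equation}
is itself a solution, with the same half-period symmetry.

We have $\hat z_1\neq0$. Otherwise Eqs.~(\ref{f1})--(\ref{f3}) would give $\hat y_2=\hat x_2=\hat z_3=\dots=0$ in turn. Reality and Eq.~(\ref{f2}) at $k=0$ would then force $\mathbf v=0$.

Multiply $\mathbf w$ by a phase so that its constant term is $\mu\mathbf e_x$ with $\mu>0$. Write $\mathbf w=\mathbf p+i\mathbf q$ with real solutions $\mathbf p$ and $\mathbf q$. The product $\mathbf w\cdot\mathbf w$ is constant, so it equals its time average. As $\mathbf w$ has no negative frequencies, that average is $\mu^2$. Therefore
\begin{equation}
\mathbf p\cdot\mathbf q=0,\qquad |\mathbf p|^2-|\mathbf q|^2=\mu^2 .
\end{equation}
Also $\mathbf q\ne0$, because a real function without negative frequencies is constant, and $\mathbf w$ is not. Rescale $\mathbf w$ so that $|\mathbf p|=1$. Then $0<\mu<1$ and $|\mathbf q|=\sqrt{1-\mu^2}\equiv e^{-2r}$.

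Now choose $\mathbf v_1=\mathbf p$, $\mathbf v_2=-e^{2r}\mathbf q$ and $\mathbf v_3=\mathbf v_1\times\mathbf v_2$. Writing $w_x=\mu+\sum_{n=2,4,\dots}c_ne^{in\omega t}$, we get $\xi=\operatorname{Re}w_x+ie^{2r}\operatorname{Im}w_x$. This is Eq.~(\ref{xi}).

The components $z_1$ and $z_2$ have zero mean. For the third, Eq.~(\ref{bloch}) gives $z_3=x_1y_2-y_1x_2=\operatorname{Im}(\xi^*\dot\xi)/\omega_0$. Its mean is
\begin{equation}
\bar z=e^{2r}\frac{\omega}{\omega_0}\sum_{n=2,4,\dots}n|c_n|^2 .
\end{equation}
This is positive, since $\hat z_1\ne0$ implies $c_2\ne0$ by Eqs.~(\ref{f3}) and (\ref{f1}).

\subsection{Strong-field limit}

Fix $\omega_0$ and $\omega$, and let $A\to\infty$. Put $\phi(t)=(A/\omega)\sin\omega t$ and $I(t)=\int_0^te^{i\phi}dt'$. We use van der Corput's lemma \cite{Stein}. It bounds the integral of $e^{i\phi}$ over an interval by $3/c$ if $\dot\phi$ is monotone with $|\dot\phi|\ge c$, and by $8/\sqrt c$ if $|\ddot\phi|\ge c$. On each eighth of a period, one of these holds with $c$ proportional to $A$. Thus $I=O(A^{-1/2})$ uniformly on $[0,T]$.

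Write $u=e^{-i\phi\sigma_x/2}\tilde u$. Then $i\dot{\tilde u}=\dot\Theta\tilde u$, where $\Theta=\frac{\omega_0}{2}(\sigma_z\operatorname{Re}I+\sigma_y\operatorname{Im}I)$. Integration by parts gives
\[
\tilde u=1-i\Theta\tilde u+\int_0^t\Theta\dot\Theta\,\tilde u\,dt' ,
\]
so $\tilde u=1+O(A^{-1/2})$. Substituting this back, and noting that $\Theta\dot\Theta$ is a real combination of $1$ and $i\sigma_x$, we find
\begin{equation}\label{utilde}
\tilde u=1-i\Theta+\alpha_0+i\alpha_1\sigma_x+O(A^{-1}),
\end{equation}
with real $\alpha_0,\alpha_1=O(A^{-1/2})$.

The rotation $K$ corresponds to the matrix $-i\sigma_zu(T/2)\in SU(2)$. It is a rotation by $\pi$ exactly when this matrix is traceless. By Eq.~(\ref{utilde}),
\[
i\operatorname{Tr}[\sigma_zu(T/2)]=\frac{\pi\omega_0}{\omega}J_0(A/\omega)+O(A^{-1}),
\]
where $J_0$ is the Bessel function. The left-hand side is real and continuous in $A$. The extrema of $J_0(A/\omega)$ alternate in sign and have size of order $A^{-1/2}$. For large $A$ there is thus a crossing between any two consecutive extrema, and $J_0(A/\omega)=O(A^{-1})$ at every crossing. This agrees with their known location \cite{Creffield}.

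Write $u^\dagger\sigma_xu=\tilde u^\dagger\sigma_x\tilde u=\mathbf m(t)\cdot\boldsymbol\sigma$, with $|\mathbf m|=1$. At a crossing the mean of $\mathbf m$ has length $\mu$, so $1-\mu^2$ is the variance of $\mathbf m$ over a period. Equation~(\ref{utilde}) gives $m_y=-\omega_0\operatorname{Re}I+O(A^{-1})$ and $m_z=\omega_0\operatorname{Im}I+O(A^{-1})$. Normalization then gives $m_x=1+O(A^{-1})$. Hence
\[
1-\mu^2=\omega_0^2\operatorname{Var}I+O(A^{-3/2}).
\]

By stationary phase \cite{Stein}, at fixed $t$ and up to $o(A^{-1/2})$, the integral $I(t)$ equals $0$ on $(0,T/4)$, $\zeta$ on $(T/4,3T/4)$, and $\zeta+\zeta^*$ on $(3T/4,T]$. Here $\zeta=\sqrt{2\pi/(A\omega)}\,e^{i(A/\omega-\pi/4)}$. Since $I(T)=TJ_0(A/\omega)=O(A^{-1})$, the last value is negligible. The function $A^{1/2}I$ is uniformly bounded, so dominated convergence gives $\operatorname{Var}I=|\zeta|^2/4+o(A^{-1})$. This proves Eq.~(\ref{asym}).

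\section{Error of the time averaging}\label{app:avg}

The interaction-picture Hamiltonian has the form
\begin{equation}\label{form}
H_I(t)=V_0(t)+\sum_n\big[V_n(t)a_n+V_n^\dagger(t)a_n^\dagger\big],
\end{equation}
where $V_0=\frac\varepsilon2\sum_j(u^\dagger\sigma_zu)^{(j)}$ and $V_n=\frac{\Omega_n}{2}e^{-i\omega_nt}\sum_j(u^\dagger\sigma_xu)^{(j)}$. Call the sum of the norms of these coefficients the size of the operator. Both $H_I$ and $H_{\rm eff}$ have size at most $\Gamma$.

Each scalar function multiplying $\tau_z$ or $\tau_\pm$ in $u^\dagger\sigma_zu$ or in $e^{-i\omega_nt}u^\dagger\sigma_xu$ is bounded by one. Its squared Fourier coefficients therefore sum to at most one. Its frequencies form a progression with step $2\omega$, whose nonzero members have modulus at least $\nu$. By the Cauchy--Schwarz inequality, the integral of its oscillating part is at most $C/\nu$. Thus $S(t)=\int_0^t(H_I-H_{\rm eff})\,dt'$ has the form (\ref{form}), with size at most $C\Gamma/\nu$.

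Let $\mathcal N=1+\sum_nN_n$. An operator $O$ of the form (\ref{form}) and of size $c$ changes the photon number by at most one, and obeys
\begin{equation}\label{rel}
\|\mathcal N^{k}O\psi\|\le C_k\,c\,\|\mathcal N^{k+1/2}\psi\|,\qquad k\ge0 .
\end{equation}
The $j$th term of the Dyson series has at most $j$ photons, and its norm is at most $(C\Gamma t)^j/\sqrt{j!}$. The series therefore converges after multiplication by any power of $\mathcal N$, which justifies the differentiations below.

For either evolution, the commutator with $\mathcal N^{2k}$ gives $|d\langle\mathcal N^{2k}\rangle/dt|\le C_k\Gamma\langle\mathcal N^{2k-1/2}\rangle$ for $k\ge1/2$. By H\"older's inequality, the last mean is at most $\langle\mathcal N^{2k}\rangle^{1-1/(4k)}$. Integration yields
\begin{equation}\label{growth}
\|\mathcal N^k\Psi(t)\|,\ \|\mathcal N^k\Psi_{\rm eff}(t)\|\le C_k(1+\Gamma t)^{2k}.
\end{equation}

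Now put $\Phi=(1-iS)\Psi_{\rm eff}$. Then $\Phi(0)=\Psi(0)$, and
\[
i\dot\Phi-H_I\Phi=i(H_IS-SH_{\rm eff})\Psi_{\rm eff}.
\]
Since $H_I$ is symmetric,
\[
\|\Psi-\Psi_{\rm eff}\|\le\|S\Psi_{\rm eff}\|+\int_0^t\|(H_IS-SH_{\rm eff})\Psi_{\rm eff}\|\,dt' .
\]
By Eqs.~(\ref{rel}) and (\ref{growth}), the first term is at most $C(\Gamma/\nu)(1+\Gamma t)$, and the integrand is at most $C(\Gamma^2/\nu)(1+\Gamma t')^2$. This proves Eq.~(\ref{error}).

For a polynomial $O$, the two expectation values differ by at most $\|\Psi-\Psi_{\rm eff}\|\,(\|O\Psi\|+\|O^\dagger\Psi_{\rm eff}\|)$. Equation~(\ref{growth}) bounds the second factor. Mixed initial states of the atoms follow by averaging.

\section{Attainment of the squeezing limit}\label{app:opt}

\subsection{Proof of Result 3(b)}

Fix $\kappa$ and $\chi$, and let $\delta\to\infty$. Tracing out the odd modes amounts to treating $F$ as a real number and averaging over its Gaussian distribution.

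Fix $F$ and $l$. The eigenspace $L=l$ of the atoms and the bright mode is finite-dimensional. In it, $|-\cdots-\rangle|l\rangle$ is the only state with $P=0$. By nondegenerate perturbation theory, this state differs by $O(\delta^{-1})$ from an eigenvector of $H_{\rm eff}$ with eigenvalue
\[
-\frac M2(\delta+2F)-\frac{M\kappa^2l}{\delta}+O(\delta^{-2}).
\]
At $t_*=\pi\delta/(2M\kappa^2)$ it has therefore acquired the factor $i^l$, up to an $l$-independent phase and an error $O(\delta^{-1})$.

For $M=1$, the state $|+\rangle|l\rangle$ is likewise close to an eigenvector with eigenvalue $\frac12(\delta+2F)+\kappa^2(l+1)/\delta+O(\delta^{-2})$. It acquires the factor $(-i)^l$, again up to an $l$-independent phase. Only even $l$ occur in Eq.~(\ref{psi}), and for them $(-i)^l=i^l$. The two atomic states thus produce the same field, and so does any superposition or mixture of them.

By dominated convergence in $l$ and $F$, the state of $B$ tends in trace norm to the pure state $e^{i\pi b^\dagger b/2}|0\rangle_B$. Moments converge as well, because $b^\dagger b\le L$, and all moments of $L$ are finite and independent of $t$ and $\delta$. The limiting unitary maps $b$ to $ib$, that is, $Y\mapsto e^{-2r}X$ and $X\mapsto-e^{2r}Y$. The state is therefore the squeezed vacuum with $\langle Y^2\rangle=e^{-4r}/4$ and $\langle N\rangle=\sinh^22r=\mu^4/[4(1-\mu^2)]$.

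\subsection{Proof of Result 5}

The lower bound is part of Result~3. For the upper bound we linearize the collective spin, in the manner of Holstein and Primakoff \cite{HP}, and estimate the remainder. With $s=J_-/\sqrt M$ we have $[s,s^\dagger]=1-2P/M$. The exact Heisenberg equations are
\[
i\frac{d}{dt}\begin{pmatrix}b\\ s\end{pmatrix}=h\begin{pmatrix}b\\ s\end{pmatrix}+\begin{pmatrix}0\\ W\end{pmatrix},\qquad
h=\begin{pmatrix}0&G\\ G&\delta\end{pmatrix},\qquad W=2Fs-\frac{2G}{M}Pb .
\]
For $\delta=2G/\sqrt3$, the eigenvalues of $h$ are $\sqrt3G$ and $-G/\sqrt3$. At $t=\sqrt3\pi/(2G)$, the matrix $e^{-iht}$ is thus $i$ times the identity, and
\[
b(t)=ib(0)+\mathcal R,\qquad \mathcal R=-i\int_0^t\big[e^{-ih(t-t')}\big]_{12}W(t')\,dt' .
\]
The kernel has modulus $\frac{\sqrt3}{2}|\sin[2G(t-t')/\sqrt3]|$, whose integral is $3/(2G)$.

The atoms remain in the symmetric subspace, where $s^\dagger s$ and $ss^\dagger$ are at most $P+1\le L+1$. Since $P+bb^\dagger=L+1$, we also have $P^2b^\dagger b\le P^2bb^\dagger\le\frac4{27}(L+1)^3$. The conserved quantities $F$ and $L$ are independent in the initial state $\Psi_0$. There $\langle L+1\rangle=\cosh^2r$, and Wick's theorem gives
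\[
\langle(L+1)^3\rangle\le\langle b^3b^{\dagger3}\rangle=6\cosh^6r+9\cosh^4r\sinh^2r\le15\cosh^6r .
\]
Using $\sqrt{60/27}<3/2$ and $\cosh r\le e^r$, we find at all times
\[
\|W(t')\Psi_0\|,\ \|W^\dagger(t')\Psi_0\|\le2\chi e^r+\frac{3Ge^{3r}}{M}.
\]
Both $\|\mathcal R\Psi_0\|$ and $\|\mathcal R^\dagger\Psi_0\|$ are therefore at most $3\chi e^r/G+9e^{3r}/(2M)$. Finally, $Y(t)=e^{-2r}X(0)+e^{-r}(\mathcal R-\mathcal R^\dagger)/(2i)$, so
\[
2\sqrt{\lambda_-}\le2\|Y(t)\Psi_0\|\le e^{-2r}+\frac{6\chi}{G}+\frac{9e^{2r}}{M}.
\]
This is Eq.~(\ref{fast}).

\end{document}
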